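\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}

\begin{document}

\title{Sharp contraction estimates and laws of large numbers for barycenters\\ in Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the error in the Wasserstein contraction property of barycenters in geodesic $\delta$-hyperbolic spaces. It has order $\delta^{1/2}$, and we find its optimal leading constant. For the law of large numbers given by the stochastic proximal scheme, we show that the best error attainable with prescribed step sizes has order $\delta^{1/3}$. With an explicit data-dependent step size, the same scheme attains the optimal error of order $\delta^{1/2}$, with the optimal leading constant, almost surely under a first moment assumption. These results improve Ohta's estimates of order $\delta^{1/4}$ and remove his boundedness assumptions.
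\end{abstract}

\section{Introduction}

This article is concerned with a program, initiated by Ohta \cite{Ohyp,Oh,Ounb}, of extending convex optimization from $\CAT(0)$-spaces to Gromov hyperbolic spaces. Its basic test case is the search for a \emph{barycenter} of a probability measure $\mu$, that is, a minimizer of $x \mapsto \int d^2(x,z)\,\mu(dz)$. In a complete $\CAT(0)$-space, Sturm \cite{St} proved that the barycenter is a $1$-Lipschitz function of $\mu$ for the Wasserstein distance $W_1$. He also proved a law of large numbers: if $(Z_k)$ are independent samples from $\mu$, and $S_k$ is obtained by moving from $S_{k-1}$ toward $Z_k$ by the fraction $t_k=1/k$ of their distance, then $S_k$ converges to the barycenter. See \cite{LP} for a deterministic version and \cite{Pi} for a recent strong law under a first moment assumption.

In a geodesic $\delta$-hyperbolic space $(X,d)$, barycenters need not be unique, and one works with the \emph{barycentric set} $\cB(\mu,\ve)$ of $\ve$-minimizers. Ohta obtained a contraction property, a deterministic approximation and a law of large numbers in this setting \cite[Theorems~4.5, 5.2, 6.1]{Oh}. Measured in distance, each of the three has an error of order $D^{3/4}\delta^{1/4}$, where $D$ is the diameter of a set containing the supports and all the other points involved. In the last two, boundedness of the iterates is an assumption, and the conclusion holds at some unspecified step. Ohta asked whether the order in $\delta$ and the dependence on $D$ can be improved \cite[Remark~6.3(b)]{Oh}. We are not aware of any later improvement.

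Put $m_\mu(x):=\int d(x,z)\,\mu(dz)$. Our first result (Theorem~\ref{th:Wcont}) is that
\[ d(x,y) \le W_1(\mu,\nu) +\sqrt{\ve_1+\delta m_\mu(x)} +\sqrt{\ve_2+\delta m_\nu(y)} +32\delta \]
for all $\mu,\nu$ of finite first moment, $x \in \cB(\mu,\ve_1)$ and $y \in \cB(\nu,\ve_2)$. There are compact spaces in which equality holds up to an absolute multiple of $\delta$ (Example~\ref{ex:sharp}).

Next, let $p \in \cB(\mu,0)$, let $\sigma^2$ be the variance of $\mu$, and write $\|\cdot\|_2$ for the $L^2$-norm of a random variable. For the scheme of \cite{Oh}, in which $t_k=t$ is constant, we prove
\[ \|d(p,S_n)\|_2 \le (1-t)^n d(p,S_0) +2\sigma\sqrt{t} +\frac{98\delta}{t} \]
for every $n$, with no boundedness assumption (Theorem~\ref{th:fixed}). The best choice of $t$ gives an error of order $\sigma^{2/3}\delta^{1/3}$. No prescribed sequence $(t_k)$ does better, even in a compact, uniquely geodesic space, and Sturm's choice $t_k=1/k$ can leave an error of order $\sigma$ however small $\delta$ is (Theorem~\ref{th:lower}).

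This obstruction disappears when the step size may depend on the data. We still take $S_k$ on a geodesic from $S_{k-1}$ to $Z_k$, but determine its position from an explicit monotone function of one real variable. Then (Theorem~\ref{th:LLN})
\[ \limsup_{k \to \infty} d(p,S_k) \le \sqrt{\delta m_\mu(p)} +50\delta \]
almost surely for every stationary ergodic sequence with finite first moment. For independent samples with finite variance, moreover,
\[ \Big\| \sup_{k \ge n} d(p,S_k) \Big\|_2 \le \frac{20\sigma}{\sqrt{n}} +\sqrt{\delta m_\mu(p)} +700\delta \]
for every $n$ and every initial point. No procedure can achieve a coefficient smaller than $1$ in front of $\sqrt{\delta m_\mu(p)}$ for all barycenters $p$. In fact, this term comes only from the position of $p$: the sequence $(S_k)$ eventually stays within $O(\delta)$ of a point which we call a \emph{coarse center} of $\mu$.

Our method follows the suggestion in \cite[Remark~6.3(b)]{Oh} to stay closer to the case of trees. On a tree, the barycenter is located by the signs of directional derivatives, which are integrals of signed distances. This idea is classical; see \cite{St}, the folding maps of \cite{Hotz}, and \cite{RB} with the references therein. We express these derivatives through Gromov products and show that the place where they change sign is stable up to $O(\delta)$. The mere existence of a map that is $1$-Lipschitz for $W_1$ up to $O(\delta)$ can also be deduced from injective hulls \cite{La} and their contracting barycenter maps \cite{Na,Ba}. What we need from coarse centers is their explicit form and their relation to $\cB(\mu,\ve)$.

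Section~\ref{sc:pre} fixes the notation. In Section~\ref{sc:bary} we construct coarse centers and compare them with barycentric sets. Sections~\ref{sc:Wcont}, \ref{sc:nodice} and \ref{sc:LLN} treat contraction, deterministic approximations and laws of large numbers.

\section{Preliminaries}\label{sc:pre}

We write $a \wedge b$ and $a \vee b$ for the minimum and the maximum, and $a_+:=a \vee 0$.

\subsection{Gromov hyperbolic spaces}

The \emph{Gromov product} is $(y|z)_x:=\{d(x,y)+d(x,z)-d(y,z)\}/2$. It lies in $[0,d(x,y) \wedge d(x,z)]$, is $1$-Lipschitz in each variable, and satisfies $(y|z)_x+(x|z)_y=d(x,y)$. Throughout, $\delta>0$ and $(X,d)$ is a geodesic space which is \emph{$\delta$-hyperbolic} \cite{Gr}:
\begin{equation}\label{eq:hyp}
(x|z)_w \ge (x|y)_w \wedge (y|z)_w -\delta
\end{equation}
for all $w,x,y,z \in X$. Equivalently,
\begin{equation}\label{eq:4pt}
d(x,y)+d(z,w) \le \{d(x,z)+d(y,w)\} \vee \{d(x,w)+d(y,z)\} +2\delta
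\end{equation}
for all $w,x,y,z \in X$. For $0 \le r \le d(x,y)$, we denote by $[x,y]_r$ the point at distance $r$ from $x$ on some minimal geodesic from $x$ to $y$. All the results hold for any choice of geodesics.

\begin{lemma}\label{lm:geod}
\begin{enumerate}[{\rm (i)}]
\item For $w=[x,y]_r$ and $z \in X$, we have
\begin{equation}\label{eq:tripod}
d(w,z) \le \{d(x,z)-r\} \vee \{d(x,z)+r-2(y|z)_x\} +2\delta.
\end{equation}
\item If $w=[x,\xi]_r$, $w'=[x,\xi']_r$ and $(\xi|\xi')_x \ge r+2\delta$, then
\[ d(w,\xi')+d(w',\xi) \le d(x,\xi)+d(x,\xi')-2r+2\delta. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is a rearrangement of \eqref{eq:4pt}. In (ii), we have $(w|\xi)_x=(w'|\xi')_x=r$. Using \eqref{eq:hyp} twice gives $(w|w')_x \ge r-2\delta$, that is, $d(w,w') \le 4\delta$. Thus
\[ d(w,w')+d(\xi,\xi') \le d(x,\xi)+d(x,\xi')-2r =d(w,\xi)+d(w',\xi'), \]
and \eqref{eq:4pt} yields the claim.
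\end{proof}

\subsection{Probability measures}

For measurability reasons we assume that $X$ is separable. Before Section~\ref{sc:LLN} it suffices, as in \cite{St}, that the measures be concentrated on separable sets. Neither completeness nor properness is needed.

Let $\cP^q(X)$ be the set of Borel probability measures with finite $q$-th moment. For $\mu,\nu \in \cP^1(X)$, $W_1(\mu,\nu)$ is the infimum of $\int d(z,w)\,\pi(dz\,dw)$ over all couplings $\pi$ of $(\mu,\nu)$. Fixing $x_0 \in X$, we put
\begin{gather*}
F_\mu(x):=\int_X \{d^2(x,z)-d^2(x_0,z)\}\,\mu(dz), \qquad m_\mu(x):=\int_X d(x,z)\,\mu(dz), \\
\cB(\mu,\ve):=\Big\{ x \in X \,\Big|\, F_\mu(x) \le \inf_X F_\mu +\ve \Big\}.
\end{gather*}
For $\mu \in \cP^2(X)$, we also put $\sigma_x:=(\int_X d^2(x,z)\,\mu(dz))^{1/2}$ and $\sigma:=\inf_{x \in X}\sigma_x$. Then $m_\mu(p) \le \sigma$ for $p \in \cB(\mu,0)$.

\section{Barycentric sets}\label{sc:bary}

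Fix $\mu \in \cP^1(X)$ and $x,y \in X$, and put $L:=d(x,y)$. For $z \in X$ and $r \ge 0$, we define
\[ a(z):=d(x,z), \qquad s(z):=(y|z)_x, \qquad
 \phi_r(z):=\begin{cases} a(z) & \text{if } s(z)>r, \\ 2s(z)-a(z) & \text{if } s(z) \le r. \end{cases} \]
Note that $-a \le 2s-a \le \phi_r \le a$, that $2s-a \le s \le L$, and that $\phi_r$ is non-increasing and right-continuous in $r$. Hence we can define
\[ \Phi(r)=\Phi^\mu_{x,y}(r):=\int_X \phi_r \,d\mu, \qquad
 \rho=\rho_\mu(x,y):=\min\{ r \ge 0 \,|\, \Phi(r) \le r \} \in [0,L]. \]
For a finitely supported $\mu$, $\Phi$ is a step function and $\rho$ is found by sorting the values of $s$. By monotonicity,
\begin{equation}\label{eq:Phi}
\Phi(r) \ge \rho \quad \text{for } 0 \le r<\rho, \qquad \Phi(r) \le \rho \quad \text{for } r \ge \rho.
\end{equation}
Since $\phi_r \le r$ on $\{s \le r\}$, we also have
\begin{equation}\label{eq:pos}
\mu(\{s>r\})>0 \quad \text{for } 0 \le r<\rho.
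\end{equation}

To interpret $\rho$, consider for $r \in [0,L]$ the quantity
\[ e_r(z):=\{a(z)-r\} \vee \{a(z)+r-2s(z)\} =(x|y)_z+|r-s(z)|, \]
which would be the distance from $[x,y]_r$ to $z$ if $X$ were a tree. We have $e_0=d(x,\cdot)$ and $e_L=d(y,\cdot)$, and the right derivative of $e_r^2$ in $r$ is $2(r-\phi_r)$. Therefore
\begin{equation}\label{eq:f}
\int_X (e_r^2-e_0^2)\,d\mu =r^2-2\int_0^r \Phi(u)\,du,
\end{equation}
and $\rho$ is the unique minimizer of this function on $[0,L]$. Exchanging $x$ and $y$ replaces $e_r$ with $e_{L-r}$, and so
\begin{equation}\label{eq:sym}
\rho_\mu(x,y)+\rho_\mu(y,x)=d(x,y).
\end{equation}

\begin{definition}[Coarse centers]
We set $R_\mu(x):=\sup_{y \in X}\rho_\mu(x,y)$, and call $c \in X$ a \emph{coarse center} of $\mu$ if $R_\mu(c) \le 12\delta$.
\end{definition}

By \eqref{eq:Phi}, $R_\mu(x) \le m_\mu(x)<\infty$. In a complete tree, $R_\mu(x)$ is the distance from $x$ to the barycenter.

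\begin{lemma}[Stability of $\rho$]\label{lm:rho}
For $\mu,\nu \in \cP^1(X)$ and $c,x,y,y' \in X$, we have the following.
\begin{enumerate}[{\rm (i)}]
\item $|\rho_\mu(x,y)-\rho_\nu(x,y)| \le W_1(\mu,\nu)+2\delta$.
\item $\rho_\mu(x,y') \ge \rho_\mu(x,y) \wedge (y|y')_x -2\delta$.
\item $\rho_\mu(x,y) \le (y|c)_x \vee \{ 2(y|c)_x-d(x,c)+\rho_\mu(c,y) \} +2\delta$.
\item $|\rho_\mu(x,y)-(y|c)_x| \le R_\mu(c)+2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We claim that $\phi_{r+\delta}(z) \le \phi_r(w)+d(z,w)+2\delta$ for all $z,w \in X$. The functions $a$ and $2s-a=L-d(y,\cdot)$ are $1$-Lipschitz and $2s-a \le a$, so the only case to consider is $s(z)>r+\delta$ and $s(w) \le r$. In this case $s(w) \ge s(z) \wedge (z|w)_x-\delta$ forces $(z|w)_x \le s(w)+\delta$. This reads $a(z) \le 2s(w)-a(w)+d(z,w)+2\delta$, which is the claim.

Put $W:=W_1(\mu,\nu)$ and $r:=\rho_\nu(x,y)$. Integrating the claim against couplings, we obtain
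\[ \Phi^\mu_{x,y}(r+W+2\delta) \le \Phi^\mu_{x,y}(r+\delta) \le \Phi^\nu_{x,y}(r)+W+2\delta \le r+W+2\delta. \]
Thus $\rho_\mu(x,y) \le r+W+2\delta$, and we may exchange $\mu$ and $\nu$.

(ii) We may assume that the right-hand side is positive. Take $r$ with $2\delta \le r<\rho_\mu(x,y) \wedge (y|y')_x$, and let $s',\phi'$ be associated with $(x,y')$. If $s(z)>r$, then $s'(z)>r-\delta$ by \eqref{eq:hyp}, and $\phi'_{r-2\delta}(z)=a(z)=\phi_r(z)$. If $s(z) \le r$, then $s'(z) \ge s(z)-\delta$, and $\phi'_{r-2\delta}(z) \ge 2s'(z)-a(z) \ge \phi_r(z)-2\delta$. Hence
\[ \Phi^\mu_{x,y'}(r-2\delta) \ge \Phi^\mu_{x,y}(r)-2\delta>r-2\delta, \]
which means $\rho_\mu(x,y')>r-2\delta$.

(iii) By (ii), $\rho_\mu(y,x) \ge \rho_\mu(y,c) \wedge (c|x)_y-2\delta$. Subtract this from $d(x,y)$, and use \eqref{eq:sym} and $d(x,y)-d(c,y)=2(y|c)_x-d(x,c)$.

(iv) Since $(y|c)_x \le d(x,c)$, (iii) gives $\rho_\mu(x,y) \le (y|c)_x+R_\mu(c)+2\delta$. The lower bound follows by exchanging $x$ and $y$ and using \eqref{eq:sym}.
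\end{proof}

\begin{proposition}[Construction of coarse centers]\label{pr:center}
Let $\mu \in \cP^1(X)$ and $x \in X$. If $y \in X$ satisfies $\rho:=\rho_\mu(x,y) \ge R_\mu(x)-2\delta$, then $c=[x,y]_\rho$ is a coarse center of $\mu$. When $\mu$ is finitely supported, any maximizer $y$ of $\rho_\mu(x,\cdot)$ on $\supp\mu$ has this property.
\end{proposition}

\begin{proof}
Since $(y|c)_x=d(x,c)=\rho$, Lemma~\ref{lm:rho}(ii) gives $\rho_\mu(x,c) \ge \rho-2\delta$, and then $\rho_\mu(c,x) \le 2\delta$ by \eqref{eq:sym}. Take $\xi \in X$ and put $b:=(x|\xi)_c$. Lemma~\ref{lm:rho}(ii) at the base point $c$ shows $\rho_\mu(c,\xi) \wedge b \le 4\delta$. Thus either $\rho_\mu(c,\xi) \le 4\delta$, or $b \le 4\delta$ and Lemma~\ref{lm:rho}(iii) yields
\[ \rho_\mu(c,\xi) \le b \vee \{2b-\rho+\rho_\mu(x,\xi)\}+2\delta \le 12\delta. \]
For the last assertion, let $0 \le r<\rho_\mu(x,y')$ with $y' \in X$. By \eqref{eq:pos}, some $z \in \supp\mu$ satisfies $(y'|z)_x>r$, and then $\rho_\mu(x,z) \ge r-2\delta$ by Lemma~\ref{lm:rho}(ii).
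\end{proof}

In particular, coarse centers always exist. They satisfy a variance inequality whose main term is the same as in $\CAT(0)$-spaces.

\begin{lemma}[Variance inequality]\label{lm:var}
Let $c$ be a coarse center of $\mu \in \cP^1(X)$. Then, for all $x \in X$,
\begin{equation}\label{eq:var}
F_\mu(x)-F_\mu(c) \ge d^2(c,x)-24\delta\{d(c,x)+m_\mu(c)\}.
\end{equation}
If $\mu \in \cP^2(X)$, then $m_\mu(c) \le \sigma_c \le \sigma+29\delta$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:f} to the pair $(c,x)$ with $r=d(c,x)$. We have $\Phi^\mu_{c,x} \le m_\mu(c)$ everywhere and $\Phi^\mu_{c,x} \le 12\delta$ on $[12\delta,\infty)$, whence \eqref{eq:var}. With $\kappa:=12\delta$, it follows that $\sigma_x^2 \ge (\sigma_c-\kappa)^2-2\kappa^2$ for all $x$. Thus $\sigma_c \le \sigma+(1+\sqrt{2})\kappa$.
\end{proof}

We now locate the barycentric sets. To test the minimality of $x$, we do not use a single geodesic, but average over the geodesics from $x$ to many points. Lemma~\ref{lm:geod}(ii) then halves the error in \eqref{eq:tripod}, which is needed for the optimal constant.

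\begin{theorem}[Location of barycentric sets]\label{th:loc}
For $\mu \in \cP^1(X)$, $\ve \ge 0$ and $x \in \cB(\mu,\ve)$, we have
\[ R_\mu(x) \le \sqrt{\ve+\delta m_\mu(x)}+15\delta. \]
In particular, every coarse center $c$ of $\mu$ satisfies
\begin{equation}\label{eq:cp}
d(c,x) \le \sqrt{\ve+\delta m_\mu(x)}+27\delta.
\end{equation}
\end{theorem}

\begin{proof}
Fix $y \in X$ with $\rho=\rho_\mu(x,y)>15\delta$, and take any $r>12\delta$ such that $r':=r+3\delta<\rho$. By \eqref{eq:pos}, the set $G:=\{s>r'\}$ has $P:=\int_G a\,d\mu>0$. For $\xi,z \in G$, we put
\[ w_\xi:=[x,\xi]_r, \qquad \eta(\xi,z):=d(w_\xi,z)-a(z)+r \ge 0. \]
Since $(\xi|z)_x \ge r+2\delta$, Lemma~\ref{lm:geod}(ii) gives $\eta(\xi,z)+\eta(z,\xi) \le 2\delta$. Consequently, every finitely supported probability measure $\lambda$ on $G$ satisfies $\iint \eta\,d\lambda\,d\lambda \le \delta$, and hence $\inf_{\xi \in G}\int \eta(\xi,\cdot)\,d\lambda \le \delta$. The functions $\eta(\xi,\cdot)$ on $G$ are $2$-Lipschitz and take values in $[0,2\delta]$. By separability, the last inequality therefore extends to all Borel probability measures $\lambda$ on $G$. In particular,
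\begin{equation}\label{eq:avg}
\inf_{\xi \in G} \int_G a(z)\eta(\xi,z)\,\mu(dz) \le \delta P.
\end{equation}

Fix $\xi \in G$. For $z \in G$, using $\eta \le 2r$, we have
\[ d^2(w_\xi,z)-a^2=(a-r+\eta)^2-a^2 \le r^2-2r\phi_{r'}+2a\eta. \]
For $z \notin G$, we have $(\xi|z)_x \ge s-\delta$ and $r \ge s-3\delta$, where $s=s(z)$. Put $\tilde{s}:=(s-4\delta)_+ \in [0,a]$. Then \eqref{eq:tripod} and the triangle inequality imply $d(w_\xi,z) \le a+r-2\tilde{s}$, and hence
\[ d^2(w_\xi,z)-a^2 \le r^2+2r(a-2\tilde{s})-4\tilde{s}(a-\tilde{s}) \le r^2-2r\phi_{r'}+16\delta r. \]
We integrate these two estimates. Since $F_\mu(w_\xi)-F_\mu(x) \ge -\ve$, \eqref{eq:avg} gives
\[ -\ve \le r^2-2r\Phi(r')+16\delta r+2\delta P. \]
Now $\phi_{r'}=a$ on $G$ and $\phi_{r'} \ge -a$ elsewhere, so $2P \le m_\mu(x)+\Phi(r')$. Together with $\Phi(r')>r+3\delta$ and $r>12\delta$, this yields
\[ \ve+\delta m_\mu(x) \ge (2r-\delta)(r+3\delta)-r^2-16\delta r =r^2-11\delta r-3\delta^2 \ge (r-12\delta)^2. \]
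Letting $r \uparrow \rho-3\delta$ proves the first assertion. The second follows from \eqref{eq:sym}.
\end{proof}

\section{Wasserstein contraction property}\label{sc:Wcont}

\begin{theorem}[Sharp Wasserstein contraction]\label{th:Wcont}
Let $\mu,\nu \in \cP^1(X)$ and $\ve_1,\ve_2 \ge 0$. For $x \in \cB(\mu,\ve_1)$ and $y \in \cB(\nu,\ve_2)$, we have
\begin{equation}\label{eq:Wcont}
d(x,y) \le W_1(\mu,\nu)+\sqrt{\ve_1+\delta m_\mu(x)}+\sqrt{\ve_2+\delta m_\nu(y)}+32\delta.
\end{equation}
If instead $x$ and $y$ are coarse centers of $\mu$ and $\nu$, then $d(x,y) \le W_1(\mu,\nu)+26\delta$.
\end{theorem}

\begin{proof}
By \eqref{eq:sym} and Lemma~\ref{lm:rho}(i), any $x,y \in X$ satisfy
\[ d(x,y)=\rho_\mu(x,y)+\rho_\mu(y,x) \le R_\mu(x)+R_\nu(y)+W_1(\mu,\nu)+2\delta. \]
It remains to apply Theorem~\ref{th:loc} or the definition of coarse centers.
\end{proof}

For $\mu=\nu$, a bound of order $\sqrt{\delta}$ was already given in \cite[Proposition~3.3]{Oh}, with a larger leading constant. The next example shows that only the term $32\delta$ in \eqref{eq:Wcont} leaves room for improvement.

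\begin{example}[Optimality]\label{ex:sharp}
Let $N \ge 3$, $W,\ve \ge 0$ and $D>0$. Put $r:=\sqrt{\ve+(1-2/N)\delta D}$ and $b:=W/2+r$, and assume $D \ge W+r$. Denote by $|\cdot|_1$ the $\ell^1$-norm on $\R^N$ and by $\mathbf{e}_1,\dots,\mathbf{e}_N$ the standard basis. Define
\begin{gather*}
K':=\{v \in [0,\infty)^N \,|\, |v|_1 \le 1\}, \qquad K:=\{v \in K' \,|\, |v|_1=1\}, \\
X:=\big( [-2D,2D] \times K \big) \cup \big( \{-b,b\} \times K' \big).
\end{gather*}
We give $X$ the length metric $d$ induced by the norm $|u|+(\delta/2)|v|_1$. Being a connected union of three compact convex sets, $X$ is compact and geodesic.

If $v,v' \in K'$ and $|v|_1 \ge |v'|_1$, then any $k \in K$ with $k \ge v$ coordinatewise satisfies $|v-k|_1+|k-v'|_1 \le (1-|v|_1)+(1+|v'|_1) \le 2$. Passing through $(u,k)$ and $(u',k)$, we find
\begin{equation}\label{eq:line}
|u-u'| \le d\big( (u,v),(u',v') \big) \le |u-u'|+\delta.
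\end{equation}
Since $\R$ is $0$-hyperbolic, \eqref{eq:line} implies \eqref{eq:4pt}. Thus $X$ is $\delta$-hyperbolic.

Let $\mu_\pm$ be the uniform distribution on the $2N$ points $(\pm W/2+\theta D,\mathbf{e}_i)$ with $\theta \in \{-1,1\}$ and $1 \le i \le N$. Then $W_1(\mu_-,\mu_+)=W$. The distance from $(u,v)$ to $(u',\mathbf{e}_i)$ is $|u-u'|+(\delta/2)|v-\mathbf{e}_i|_1$, and the average of $|v-\mathbf{e}_i|_1$ over $i$ is $1+(1-2/N)|v|_1$. By Jensen's inequality,
\[ \int_X d^2\big( (u,v),z \big)\,\mu_\pm(dz) \ge \Big( u \mp \frac{W}{2} \Big)^2
 +\bigg( D+\frac{\delta}{2}+\frac{\delta}{2}\Big( 1-\frac{2}{N} \Big)|v|_1 \bigg)^2. \]
At $x_\pm:=(\pm b,0)$, the integral equals $V:=r^2+(D+\delta/2)^2$. The right-hand side is at least $V$ when $|u|=b$, and at least $V-\ve$ when $v \in K$. Therefore
\[ x_\pm \in \cB(\mu_\pm,\ve), \qquad m_{\mu_\pm}(x_\pm)=D+\frac{\delta}{2}, \qquad d(x_-,x_+) \ge W+2r. \]
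For large $N$, the two sides of \eqref{eq:Wcont} thus differ by at most $34\delta$, however large $D/\delta$ is.
\end{example}

\section{Deterministic approximations of barycenters}\label{sc:nodice}

For a measure on $n$ points, Proposition~\ref{pr:center} produces a coarse center from $O(n^2)$ distances and one geodesic, and \eqref{eq:cp} bounds its distance from every barycenter. We now turn to iterative schemes. The step from $x$ to $[x,z]_{td(x,z)}$ is the proximal step for $d^2(z,\cdot)$ with parameter $\tau$, where $t=2\tau/(2\tau+1)$. The first result concerns the cyclic scheme of \cite[Theorem~5.2]{Oh}.

\begin{theorem}[Cyclic scheme]\label{th:cyclic}
Let $c$ be a coarse center of $\mu=n^{-1}\sum_{i=1}^n \delta_{z_i}$, and let $0<t \le 1/(12n)$. Starting from any $y_0 \in X$, obtain $y_{kn+i}$ $(k \ge 0$, $1 \le i \le n)$ by moving from $y_{kn+i-1}$ toward $z_i$ by the fraction $t$ of their distance. Then, for all $k \ge 0$,
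\[ d(c,y_{kn}) \le \Big( 1-\frac{nt}{2} \Big)^k d(c,y_0)+12nt\,m_\mu(c)+\frac{6\delta}{t}. \]
\end{theorem}

\begin{proof}
Put $m:=m_\mu(c)$, $B:=12ntm+6\delta/t$, $x:=y_0$ and $u:=d(c,x)$. By iteration, it suffices to show $(d(c,y_n)-B)_+ \le (1-nt/2)(u-B)_+$. Let $\ell_i:=td(y_{i-1},z_i)$ and $M:=\sum_{i=1}^n \ell_i$. Then $|\ell_i-td(x,z_i)| \le tM$. Summing over $i$ gives $M \le nt(u+m+M)$, and so
\begin{equation}\label{eq:M}
M \le 2nt(u+m) \le \frac{u}{6}+2ntm.
\end{equation}
If $u \le M+12\delta$, then $M \le 3(\delta+ntm)$ and $d(c,y_n) \le 2M+12\delta \le B$.

Otherwise $\rho_\mu(x,c) \ge u-12\delta>M$ by \eqref{eq:sym}, and $\Phi^\mu_{x,c}(M) \ge u-12\delta$ by \eqref{eq:Phi}. Put $\theta_i:=1$ if $(c|z_i)_x>M$ and $\theta_i:=-1$ if not. Since $\theta_i d(x,z_i) \ge \phi_M(z_i)-2M$, we have
\[ \sum_{i=1}^n \theta_i\ell_i \ge nt(u-12\delta-3M). \]
Moreover, $d(c,y_i) \le d(c,y_{i-1})-\theta_i\ell_i+2\delta$. For $\theta_i=-1$ this is the triangle inequality. For $\theta_i=1$ it follows from \eqref{eq:tripod}, because $(c|z_i)_{y_{i-1}}>M-d(x,y_{i-1}) \ge \ell_i$. Using \eqref{eq:M} and $24\delta \le 2\delta/t$, we conclude
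\[ d(c,y_n) \le u-nt(u-12\delta-3M)+2n\delta \le \Big( 1-\frac{nt}{2} \Big)u+\frac{nt}{2}B. \qedhere \]
\end{proof}

In particular, the iterates are bounded, which was assumed in \cite{Oh}. If $D:=\sigma+29\delta \ge 144n\delta$ and $t=\sqrt{\delta/(nD)}$, then every $p \in \cB(\mu,0)$ satisfies
\[ \limsup_{k \to \infty} d(p,y_{kn}) \le 18\sqrt{n\delta D}+\sqrt{\delta\sigma}+27\delta. \]
This has order $\delta^{1/2}$ in place of $\delta^{1/4}$. To remove the dependence on $n$, we let the data determine the step.

\begin{definition}[Adaptive means]\label{df:adapt}
Given $S_0 \in X$ and a sequence $(z_k)_{k \ge 1}$ in $X$, put $\mu_k:=k^{-1}\sum_{i=1}^k \delta_{z_i}$ and define recursively
\[ \ell_k:=\rho_{\mu_k}(S_{k-1},z_k), \qquad
 S_k:=\begin{cases} [S_{k-1},z_k]_{\ell_k} & \text{if } \ell_k \ge 7\delta, \\ S_{k-1} & \text{if } \ell_k<7\delta. \end{cases} \]
We call $(S_k)$ the \emph{adaptive means} of $(z_k)$.
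\end{definition}

On the real line with $\delta=0$, these are the arithmetic means. The threshold suppresses steps too short to outweigh the error in \eqref{eq:tripod}.

\begin{lemma}[Key estimate]\label{lm:key}
For $\nu \in \cP^1(X)$, $c,x,y \in X$ and $0 \le \ell \le \rho_\nu(x,y)$, we have
\begin{equation}\label{eq:key}
d(c,[x,y]_\ell) \le \{d(c,x)-\ell+6\delta\} \vee \{R_\nu(c)+4\delta\}.
\end{equation}
Consequently, the adaptive means satisfy, for all $c \in X$ and $k \ge 1$,
\begin{align}
d(c,S_k) &\le d(c,S_{k-1}) \vee \{R_{\mu_k}(c)+4\delta\}, \label{eq:stay}\\
d(c,S_k) &\le (S_{k-1}|z_k)_c+R_{\mu_k}(c)+9\delta. \label{eq:hit}
\end{align}
\end{lemma}

\begin{proof}
Put $u:=d(c,x)$ and $s:=(y|c)_x$. By \eqref{eq:tripod}, the left-hand side of \eqref{eq:key} is at most $(u-\ell) \vee (u+\ell-2s)+2\delta$. By Lemma~\ref{lm:rho}(iii), either $\ell \le s+2\delta$ or $\ell \le 2s-u+R_\nu(c)+2\delta$. Accordingly, $u+\ell-2s$ is at most $u-\ell+4\delta$ or $R_\nu(c)+2\delta$. This proves \eqref{eq:key}, and \eqref{eq:stay} follows.

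Now take $x=S_{k-1}$ and $y=z_k$. In both cases of Definition~\ref{df:adapt}, we have $d(c,S_k) \le (u-\ell_k+7\delta) \vee (R_{\mu_k}(c)+4\delta)$. Lemma~\ref{lm:rho}(iv) gives $\ell_k \ge s-R_{\mu_k}(c)-2\delta$. As $u-s=(x|y)_c$, we obtain \eqref{eq:hit}.
\end{proof}

\begin{theorem}[Deterministic approximation]\label{th:det}
Suppose that $W_1(\mu_k,\mu) \to 0$ for some $\mu \in \cP^1(X)$. Then, for every coarse center $c$ of $\mu$, the adaptive means satisfy
\[ \limsup_{k \to \infty} d(c,S_k) \le 23\delta. \]
\end{theorem}

\begin{proof}
Lemma~\ref{lm:rho}(i) implies $\limsup_k R_{\mu_k}(c) \le 14\delta$. Fix $\alpha>0$. By \eqref{eq:key}, for all large $k$ with $\ell_k \ge 7\delta$,
\[ d(c,S_k) \le \{d(c,S_{k-1})-\delta\} \vee (18\delta+\alpha). \]
Hence, if there are infinitely many such $k$, then $\limsup_k d(c,S_k) \le 18\delta$.

Otherwise $S_k$ is eventually equal to some $x$, and $\limsup_k \rho_\mu(x,z_k) \le 9\delta$ by Lemma~\ref{lm:rho}(i). Let $0 \le r<\rho_\mu(x,c)$. The open set $\{z \,|\, (c|z)_x>r\}$ has positive $\mu$-measure by \eqref{eq:pos}, so it contains $z_k$ for infinitely many $k$. For these $k$, Lemma~\ref{lm:rho}(ii) gives $\rho_\mu(x,z_k) \ge r-2\delta$. Thus $\rho_\mu(x,c) \le 11\delta$, and $d(c,x) \le 23\delta$ by \eqref{eq:sym}.
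\end{proof}

The theorem applies in particular to periodic sequences, and the bound does not depend on the period.

\section{Laws of large numbers}\label{sc:LLN}

Let $(Z_k)_{k \ge 1}$ be $X$-valued random variables with distribution $\mu$. They are independent unless otherwise stated. The point $S_0$ is deterministic, and geodesics are chosen so that $S_k$ is a measurable function of $(Z_1,\dots,Z_k)$.

\subsection{Prescribed step sizes}

For a deterministic sequence $(t_k)_{k \ge 1}$ in $[0,1]$, consider
\begin{equation}\label{eq:scheme}
S_k:=[S_{k-1},Z_k]_{t_k d(S_{k-1},Z_k)}.
\end{equation}
This includes the schemes of \cite{St} and \cite{Oh}. For fixed $n$, we put
\[ \pi_i:=\prod_{j=i+1}^n (1-t_j) \quad (0 \le i \le n), \qquad \omega_0:=\pi_0, \qquad \omega_i:=t_i\pi_i \quad (1 \le i \le n). \]
Note that $\pi_i=\omega_0+\dots+\omega_i$ and $\pi_n=1$.

\begin{theorem}[Prescribed step sizes]\label{th:fixed}
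Let $c$ be a coarse center of $\mu \in \cP^2(X)$. Then the sequence \eqref{eq:scheme} satisfies, for all $n$,
\begin{equation}\label{eq:general}
\|d(c,S_n)\|_2 \le \bigg( \omega_0^2 d^2(c,S_0)+\sigma_c^2 \sum_{i=1}^n \omega_i^2 \bigg)^{1/2} +14\delta\sum_{i=1}^n \pi_i.
\end{equation}
If $t_k=t \in (0,1]$ for all $k$ and $p \in \cB(\mu,0)$, then
\begin{equation}\label{eq:const}
\|d(p,S_n)\|_2 \le (1-t)^n d(p,S_0)+2\sigma\sqrt{t}+\frac{98\delta}{t}.
\end{equation}
For $\delta \le \sigma$ and $t=(\delta/\sigma)^{2/3}$, the last two terms add up to $100\sigma^{2/3}\delta^{1/3}$.
\end{theorem}

\begin{proof}
Put $t:=t_k$, $u:=d(c,S_{k-1})$, $b:=d(c,Z_k)$ and $L:=d(S_{k-1},Z_k)$. By \eqref{eq:tripod}, $d(c,S_k) \le e+2\delta$ with $e:=(u-tL) \vee (b-(1-t)L)$. As in \cite[Lemma~3.2]{Oh}, the triangle inequalities $|u-L| \le b$ and $|b-L| \le u$ give
\[ e^2 \le (1-t)u^2+tb^2-t(1-t)L^2. \]
Let $U_k:=\|d(c,S_k)\|_2$. By independence and \eqref{eq:var},
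\[ \E[L^2] \ge \sigma_c^2+U_{k-1}^2-24\delta(U_{k-1}+\sigma_c). \]
With $V:=\{(1-t)^2U_{k-1}^2+t^2\sigma_c^2\}^{1/2}$, it follows that
\[ \E[e^2] \le V^2+24\delta t(1-t)(U_{k-1}+\sigma_c) \le V^2+24\delta V \le (V+12\delta)^2. \]
Hence $U_k \le V+14\delta$. Induction and the triangle inequality in $\R^2$ give \eqref{eq:general}.

For constant $t$, we have $\sum_{i \ge 1}\omega_i^2 \le t$ and $\sum_{i \ge 1}\pi_i \le 1/t$. Thus
\[ \|d(p,S_n)\|_2 \le (1-t)^n d(p,S_0)+2d(c,p)+(\sigma+29\delta)\sqrt{t}+\frac{14\delta}{t}. \]
By \eqref{eq:cp}, $2d(c,p) \le 2\sqrt{\delta\sigma}+54\delta \le \sigma\sqrt{t}+55\delta/t$, and \eqref{eq:const} follows.
\end{proof}

The exponent $1/3$ is optimal. One example defeats all step sizes at all times.

\begin{theorem}[Lower bound]\label{th:lower}
For $0<\delta \le D$, there are a compact, uniquely geodesic $\delta$-hyperbolic space $X$ of diameter at most $3D$, a measure $\mu$ on four points with $D \le \sigma \le 2D$, and $S_0 \in X$ with the following property. For every sequence $(t_k)$ in $[0,1]$ and every $n$, the scheme \eqref{eq:scheme} satisfies
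\[ \big\| d\big( S_n,\cB(\mu,0) \big) \big\|_2 \ge \frac{D^{2/3}\delta^{1/3}}{256}-\sqrt{3\delta D}. \]
If $t_k \to 0$ and $\sum_k t_k=\infty$, then
\[ \liminf_{n \to \infty}\E\big[ d\big( S_n,\cB(\mu,0) \big) \big] \ge \frac{D}{32}-\sqrt{3\delta D}. \]
\end{theorem}

\begin{proof}
Equip $X:=[-D,D] \times [0,\delta]$ with the length element $|du|+g(u)|dv|$, where $g(u):=(3D+u)/(4D) \in [1/2,1]$. A curve from $(u,v)$ to $(u',v')$ whose smallest abscissa is $(u \wedge u')-\lambda$ has length at least
\[ |u-u'|+2\lambda+\Big( g(u \wedge u')-\frac{\lambda}{4D} \Big)|v-v'|. \]
Hence the distance is $|u-u'|+g(u \wedge u')|v-v'|$. Since $g$ is strictly increasing, the only minimal geodesic consists of a vertical segment over $u \wedge u'$ and a horizontal segment. So a geodesic to the right starts vertically, while a geodesic to the left starts horizontally. As \eqref{eq:line} holds, $X$ is $\delta$-hyperbolic.

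Let $\mu$ be uniform on the four corners, and let $S_0:=(-D,0)$. We have $\sigma_{(u,v)}^2 \ge D^2+u^2$ and $\sigma_{(0,v)} \le D+\delta$. Thus $D \le \sigma \le 2D$, and every barycenter has abscissa of modulus at most $\sqrt{3\delta D}$. It therefore suffices to estimate the abscissa of $S_n$.

Write $S_k=(u_k,v_k)$ and $Z_k=(A_k,B_k)$. The description of geodesics shows that
\[ u_k=(1-t_k)u_{k-1}+t_kA_k-\beta_k, \qquad \beta_k \ge 0, \]
and that, when $A_k=D$,
\[ \beta_k=\{t_k(D-u_{k-1})\} \wedge \{(1-t_k)g(u_{k-1})|v_{k-1}-B_k|\}. \]
Therefore
\begin{equation}\label{eq:un}
u_n=-\omega_0 D+\sum_{i=1}^n \omega_iA_i-\sum_{i=1}^n \pi_i\beta_i.
\end{equation}
The first sum is a symmetric random variable. Restricting to the event that it is nonpositive, we obtain $\mathbb{P}(u_n \le 0) \ge 1/2$ and
\begin{equation}\label{eq:Q}
\E[u_n^2] \ge \frac{D^2Q}{2}, \qquad Q:=\sum_{i=0}^n \omega_i^2,
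\end{equation}
for every $n$. Given the past, with probability at least $1/4$ we have both $A_k=D$ and $|v_{k-1}-B_k| \ge \delta/2$. Together with $\mathbb{P}(u_{k-1} \le 0) \ge 1/2$, this gives
\begin{equation}\label{eq:beta}
\E[\beta_k] \ge \frac{1}{32}\big\{ (t_kD) \wedge \big( (1-t_k)\delta \big) \big\}.
\end{equation}

Put $\theta:=(\delta/D)^{2/3} \le 1$. We claim that $\|u_n\|_2 \ge D\sqrt{\theta}/256$. If $Q \ge \theta/64$, this follows from \eqref{eq:Q}. Otherwise all $\omega_i$ are at most $1/8$, so the indices $i \ge 1$ with $\pi_{i-1} \ge 1/2$ have total $\omega$-weight at least $3/8$. The indices with $\omega_i>\theta$ have total weight at most $Q/\theta<1/64$. Thus
\[ I:=\{ 1 \le i \le n \,|\, \pi_{i-1} \ge 1/2,\ \omega_i \le \theta \} \]
has weight at least $1/4$. For $i \in I$, we have $\pi_{i-1}\delta \ge \omega_i\delta/(2\theta)=\omega_iD\sqrt{\theta}/2$. By \eqref{eq:un} and \eqref{eq:beta},
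\[ -\E[u_n] \ge \frac{1}{32}\sum_{i \in I} (\omega_iD) \wedge (\pi_{i-1}\delta) \ge \frac{D\sqrt{\theta}}{256}. \]
This proves the claim and the first assertion.

If $t_k \to 0$, then \eqref{eq:beta} gives $-\E[u_k] \ge -(1-t_k)\E[u_{k-1}]+t_kD/32$ for large $k$. When $\sum_k t_k=\infty$, this implies $\liminf_n(-\E[u_n]) \ge D/32$.
\end{proof}

\subsection{Adaptive step sizes}

\begin{theorem}[Optimal law of large numbers]\label{th:LLN}
Let $(S_k)$ be the adaptive means of $(Z_k)$, with arbitrary $S_0 \in X$. Let $c$ be a coarse center of $\mu \in \cP^1(X)$, and let $p \in \cB(\mu,\ve)$ with $\ve \ge 0$.
\begin{enumerate}[{\rm (i)}]
\item If $(Z_k)$ is stationary and ergodic (not necessarily independent), then almost surely
\[ \limsup_{k \to \infty} d(c,S_k) \le 23\delta, \qquad
 \limsup_{k \to \infty} d(p,S_k) \le \sqrt{\ve+\delta m_\mu(p)}+50\delta. \]
\item If the $Z_k$ are independent and $\mu \in \cP^2(X)$, then, for every $n \ge 1$,
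\begin{align*}
\Big\| \sup_{k \ge n} d(c,S_k) \Big\|_2 &\le \frac{20\sigma_c}{\sqrt{n}}+83\delta, \\
\Big\| \sup_{k \ge n} d(p,S_k) \Big\|_2 &\le \frac{20\sigma}{\sqrt{n}}+\sqrt{\ve+\delta m_\mu(p)}+700\delta.
\end{align*}
\end{enumerate}
\end{theorem}

In Example~\ref{ex:sharp} with $W=0$, the points $x_\pm$ lie in the same set $\cB(\mu,\ve)$, and every $S \in X$ satisfies $d(x_-,S)+d(x_+,S) \ge 2r$. Hence no construction of $(S_k)$ can lower the coefficient of $\sqrt{\ve+\delta m_\mu(p)}$ in (i) or (ii). The rate $\sigma/\sqrt{n}$ is that of the real line.

\begin{proof}
The estimates for $p$ follow from those for $c$ by \eqref{eq:cp} and $\sigma_c \le \sigma+29\delta$.

(i) Given $\alpha>0$, choose a Borel map $T:X \to X$ with finite range such that $\int d(z,Tz)\,\mu(dz)<\alpha$. Applying Birkhoff's theorem to $d(z,Tz)$ and to the indicators of the level sets of $T$, we get $\limsup_k W_1(\mu_k,\mu) \le 2\alpha$ almost surely. Thus $W_1(\mu_k,\mu) \to 0$ almost surely, and Theorem~\ref{th:det} applies.

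(ii) Put $\kappa:=12\delta$, $m:=m_\mu(c)$, $a_i:=d(c,Z_i)$ and
\[ \psi_r(y,z):=\begin{cases} d(c,z) & \text{if } (y|z)_c>r, \\ -d(c,z) & \text{otherwise.} \end{cases} \]
If $m=0$, then $\mu=\delta_c$ and \eqref{eq:hit} gives the claim. So assume $m>0$. The function $\phi_r$ associated with $(c,y)$ satisfies $\phi_r-2r \le \psi_r(y,\cdot) \le \phi_r$. Hence \eqref{eq:Phi} implies
\begin{equation}\label{eq:bal}
\int_X \psi_r(y,z)\,\mu(dz) \le \kappa \qquad \text{for all } y \in X,\ r \ge \kappa,
\end{equation}
as well as
\begin{equation}\label{eq:RY}
R_{\mu_k}(c) \le Y_k+26\delta, \qquad Y_k:=\sup_{y \in X}\bigg( \frac{1}{k}\sum_{i=1}^k \psi_{13\delta}(y,Z_i) \bigg)_+.
\end{equation}

\emph{Step 1: a bound on $Y_k$.}
Since $\psi_r(\cdot,z)$ is lower semicontinuous, the supremum in \eqref{eq:RY} can be taken over a countable dense set. For each $y$, the sample averages form a reverse martingale for the exchangeable $\sigma$-fields. Thus $(Y_k)$ is a nonnegative reverse submartingale, and Doob's inequality gives $\|\sup_{k \ge n}Y_k\|_2 \le 2\|Y_n\|_2$.

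To estimate $Y_n$, we replace $y$ with sample points. Put
\begin{gather*}
\bar{a}:=\frac{1}{n}\sum_{i=1}^n a_i, \qquad A:=\frac{1}{n}\max_{i \le n}a_i, \qquad
 \Psi_j:=\frac{1}{n}\sum_{i \le n,\, i \ne j}\psi_\kappa(Z_j,Z_i), \\
H:=\bigg( \frac{4}{nm}\sum_{j=1}^n a_j(\Psi_j-\kappa)_+^2 \bigg)^{1/2}.
\end{gather*}
We claim that
\begin{equation}\label{eq:Yn}
Y_n \le \kappa+A+H+|\bar{a}-m|.
\end{equation}
If $\bar{a}<m/2$, then $Y_n \le \bar{a} \le |\bar{a}-m|$. Suppose that $\bar{a} \ge m/2$ and $Y_n>0$. The supremum defining $Y_n$ ranges over finitely many values, so it is attained at some $y$. Let $J:=\{j \le n \,|\, (y|Z_j)_c>13\delta\}$. Since $Y_n>0$, we have $\sum_{j \in J}a_j>n\bar{a}/2 \ge nm/4$. For $i,j \in J$, \eqref{eq:hyp} gives $(Z_j|Z_i)_c>\kappa$. Thus, for $j \in J$, we have $\psi_\kappa(Z_j,Z_i) \ge \psi_{13\delta}(y,Z_i)$ for all $i \le n$, and so $\Psi_j \ge Y_n-A$. Therefore $H \ge (Y_n-A-\kappa)_+$, which proves \eqref{eq:Yn}.

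Conditionally on $Z_j$, the variable $\Psi_j$ has mean at most $\kappa$ by \eqref{eq:bal} and variance at most $\sigma_c^2/n$. Hence $\E[H^2] \le 4\sigma_c^2/n$. Both $\E[A^2]$ and $\E[(\bar{a}-m)^2]$ are at most $\sigma_c^2/n$. It follows that $\|Y_n\|_2 \le \kappa+4\sigma_c/\sqrt{n}$, and
\begin{equation}\label{eq:supY}
\Big\| \sup_{k \ge n}Y_k \Big\|_2 \le \frac{8\sigma_c}{\sqrt{n}}+24\delta.
\end{equation}

\emph{Step 2: some geodesic passes near $c$.}
For $x \in X$ and $\lambda \ge 2\kappa$, we claim that
\begin{equation}\label{eq:q}
q:=\mu\big( \{z \,|\, (x|z)_c>\lambda\} \big) \le \bigg( 1+\frac{\lambda^2}{16\sigma_c^2} \bigg)^{-1}.
\end{equation}
On this set $d(c,z)>\lambda$, so $q\lambda^2 \le \sigma_c^2$. This proves \eqref{eq:q} if $q<3/4$. If $q \ge 3/4$, then \eqref{eq:bal} with $r=\lambda$ and the Cauchy--Schwarz inequality give $\lambda/4 \le \lambda q-\kappa \le \sigma_c\sqrt{1-q}$, which again implies \eqref{eq:q}.

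Let $\Lambda:=\min_{n \le k<2n}(S_{k-1}|Z_k)_c$. By successive conditioning, $\mathbb{P}(\Lambda>\lambda)$ is at most the $n$-th power of the right-hand side of \eqref{eq:q}. For $n \ge 2$, therefore,
\[ \E[\Lambda^2] \le 4\kappa^2+\int_0^\infty 2\lambda\bigg( 1+\frac{\lambda^2}{16\sigma_c^2} \bigg)^{-n}d\lambda
 =4\kappa^2+\frac{16\sigma_c^2}{n-1}. \]
For $n=1$ we have $\Lambda \le a_1$. In either case,
\begin{equation}\label{eq:Lam}
\|\Lambda\|_2 \le \frac{6\sigma_c}{\sqrt{n}}+24\delta.
\end{equation}

\emph{Step 3: conclusion.}
Apply \eqref{eq:hit} at an index attaining $\Lambda$, and \eqref{eq:stay} at all later indices. By \eqref{eq:RY},
\[ \sup_{k \ge 2n-1}d(c,S_k) \le \Lambda+\sup_{k \ge n}Y_k+35\delta. \]
By \eqref{eq:supY} and \eqref{eq:Lam}, the right-hand side has $L^2$-norm at most $14\sigma_c/\sqrt{n}+83\delta$. Replacing $n$ with $\lceil n/2 \rceil$ and using $14\sqrt{2}<20$ completes the proof.
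\end{proof}

\begin{remark}[Further problems]
\begin{enumerate}[(a)]
\item The step length in Definition~\ref{df:adapt} uses all the past samples. Theorem~\ref{th:lower} shows that a prescribed fraction cannot replace it. It would be interesting to obtain Theorem~\ref{th:LLN}(ii) with a scheme storing only a bounded number of points and real numbers.
\item We have not optimized the absolute constants in front of $\delta$ and $\sigma/\sqrt{n}$, nor the dependence on $n$ in Theorem~\ref{th:cyclic}.
\end{enumerate}
\end{remark}

\end{document}
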